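# Tensor subcategories and Lagrangian subcategories of the center of any finite tensor category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naidu and Nikshych classified the Lagrangian subcategories of the center of $\mathrm{Vec}_G^\omega$. We classify all tensor subcategories of the center of an arbitrary finite tensor category $\mathcal C$, in any characteristic. They correspond to pairs of tensor subcategories of $\mathcal C$ with a partial braiding, subject to a normality condition that can be checked on generators. We determine their centralizers, dimensions and lattice operations. Lagrangian subcategories of the center correspond to normal symmetric subcategories of $\mathcal C$. We make the classification explicit for twisted doubles of finite group schemes and for Drinfeld doubles of all finite-dimensional Hopf algebras.

## 1. Introduction

Let $\mathcal C$ be a finite tensor category over an algebraically closed field $k$ of any characteristic. We write $|X|$ and $|\mathcal C|$ for Frobenius–Perron dimensions. A *tensor subcategory* is a full subcategory containing $\mathbf 1$ and closed under direct sums, subquotients, tensor products and duals. The tensor subcategory generated by $\mathcal K$ and $\mathcal H$ is $\mathcal K\vee\mathcal H$. Associators are suppressed except in Section 7.

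Objects of the center $\mathcal Z(\mathcal C)$ are objects $Z\in\mathcal C$ with a half-braiding $\sigma^Z_Y:Z\otimes Y\to Y\otimes Z$. The *image* of a tensor subcategory $\mathcal S\subset\mathcal Z(\mathcal C)$ consists of the subquotients in $\mathcal C$ of objects of $\mathcal S$. The Müger centralizer of $\mathcal S$ is $\mathcal S'$, and $\mathcal S$ is *Lagrangian* if $\mathcal S'=\mathcal S$. The subcategories called Lagrangian in [NN] are the Tannakian ones among these.

### Previous results

- Naidu and Nikshych [NN] classified the Tannakian Lagrangian subcategories of $\mathcal Z(\mathrm{Vec}_G^\omega)$ in characteristic $0$. They matched them with the module categories that have pointed dual.
- Naidu, Nikshych and Witherspoon [NNW] classified all fusion subcategories of $\mathcal Z(\mathrm{Vec}_G^\omega)$, by two commuting normal subgroups and an invariant $\omega$-bicharacter. Galindo and Jones [GJ] extended this to equivariantizations of fusion categories.
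- Arreola and Gelaki [AG] classified the tensor subcategories for the untwisted double of a finite group scheme. They remark, without proof, that their results extend to the twisted case.
- For doubles of Hopf algebras there are partial results. Burciu [Bu] describes the normal Hopf subalgebras in the semisimple case. Masuoka [Ma] describes certain Hopf ideals of doubles built from Nichols algebras.
- For general fusion categories, Nikshych [Ni] characterizes the subcategories of the center that come from braidings.

The Morita-theoretic part of [NN] is known in general. Centers detect Morita equivalence [ENO, EGNO, OU]. Module categories correspond to Lagrangian *algebras* [DMNO, SY]. A Tannakian Lagrangian subcategory yields an equivalence with a twisted double [DGNO, Ge2].

To my knowledge, neither the tensor subcategories nor the Lagrangian subcategories of $\mathcal Z(\mathcal C)$ have been classified in terms of a general $\mathcal C$, even for fusion categories over $\mathbb C$. This paper does so.

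### New results

**Definition 1.1.** A *commuting triple* $t=(\mathcal K,\mathcal H,\beta)$ consists of tensor subcategories $\mathcal K,\mathcal H\subset\mathcal C$ and natural isomorphisms $\beta_{X,U}:X\otimes U\to U\otimes X$, for $X\in\mathcal K$ and $U\in\mathcal H$, such that
$$\beta_{X,U\otimes V}=(1\otimes\beta_{X,V})(\beta_{X,U}\otimes1),\qquad \beta_{X\otimes Y,U}=(\beta_{X,U}\otimes1)(1\otimes\beta_{Y,U}).$$
Its *transpose* is $t^\top=(\mathcal H,\mathcal K,\beta^\top)$, where $\beta^\top_{U,X}=\beta_{X,U}^{-1}$. Put
$$\mathcal S(t)=\{Z\in\mathcal Z(\mathcal C): Z\in\mathcal K\text{ and }\sigma^Z_U=\beta_{Z,U}\text{ for all }U\in\mathcal H\}.$$

In the group case one asks that the triple be invariant under conjugation. A general $\mathcal C$ has no conjugation action, and the following condition replaces it. Write $W_{\mathcal K}$ for the largest subobject of $W$ lying in $\mathcal K$.

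**Definition 1.2.** Let $X\in\mathcal K$ and $W\in\mathcal C$. A *conjugator* is a family $f_Y:X\otimes Y\to Y\otimes W$, natural in $Y\in\mathcal C$, such that
$$f_{U\otimes Y}=(1\otimes f_Y)(\beta_{X,U}\otimes1)\qquad(U\in\mathcal H,\ Y\in\mathcal C).\tag{1}$$
An object $Y$ *normalizes* $t$ if every conjugator $f$ satisfies:

- **(N1)** $f_Y$ factors through $Y\otimes W_{\mathcal K}$;
- **(N2)** $f_{Y\otimes U}=(1\otimes\beta_{W_{\mathcal K},U})(f_Y\otimes1)$ for all $U\in\mathcal H$.

The triple is *normal* if every object of $\mathcal C$ normalizes it.

This definition does not involve the center. For a given $t$, it says that every solution of the linear equations (1) satisfies the linear conditions (N1) and (N2).

**Theorem A.** *The map $t\mapsto\mathcal S(t)$ is a bijection from the normal triples in $\mathcal C$ onto the tensor subcategories of $\mathcal Z(\mathcal C)$. For normal triples $t=(\mathcal K,\mathcal H,\beta)$ and $t_i=(\mathcal K_i,\mathcal H_i,\beta^i)$ the following hold.*

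1. *The image of $\mathcal S(t)$ is $\mathcal K$, and $|\mathcal S(t)|=|\mathcal K||\mathcal C|/|\mathcal H|$.*
2. *The triple $t^\top$ is normal, and $\mathcal S(t)'=\mathcal S(t^\top)$.*
3. *$\mathcal S(t_1)\subset\mathcal S(t_2)$ if and only if $\mathcal K_1\subset\mathcal K_2$, $\mathcal H_2\subset\mathcal H_1$, and $\beta^1=\beta^2$ on $\mathcal K_1\times\mathcal H_2$.*
4. *The normal triple of $\mathcal S(t_1)\cap\mathcal S(t_2)$ is $(\mathcal K_{12},\mathcal H_1\vee\mathcal H_2,\beta^{12})$, where*
$$\mathcal K_{12}=\{X\in\mathcal K_1\cap\mathcal K_2:\ \beta^1_{X,U}=\beta^2_{X,U}\text{ for all }U\in\mathcal H_1\cap\mathcal H_2\},$$
*and $\beta^{12}$ is determined by agreeing with $\beta^i$ on $\mathcal K_{12}\times\mathcal H_i$.*

Parts 2 and 4 together also compute joins.

**Theorem B.**

1. *The objects normalizing a commuting triple form a tensor subcategory containing $\mathcal K$ and $\mathcal H$. So normality need only be checked on objects that generate $\mathcal C$ together with $\mathcal K$ and $\mathcal H$.*
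2. *Non-degenerate tensor subcategories of $\mathcal Z(\mathcal C)$ correspond bijectively to commuting triples such that $\mathcal K\vee\mathcal H=\mathcal C$ and the braided category $(\mathcal K\cap\mathcal H,\beta)$ is non-degenerate. No normality condition is needed.*

A *normal symmetric subcategory* of $\mathcal C$ is a tensor subcategory $\mathcal K$ with a symmetric braiding $c$ such that $(\mathcal K,\mathcal K,c)$ is normal. For a finite group scheme $G$ with a normalized 3-cocycle $\omega$, let $\mathrm{Coh}(G,\omega)$ be the category of finite-dimensional $\mathcal O(G)$-modules with associator $\omega$. For a finite group this is $\mathrm{Vec}_G^\omega$. The next theorem extends Theorems 1.1–1.3 of [NN] to every $\mathcal C$.

**Theorem C.**

1. *The map $(\mathcal K,c)\mapsto\mathcal S(\mathcal K,\mathcal K,c)$ is a bijection from the normal symmetric subcategories of $\mathcal C$ onto the Lagrangian subcategories of $\mathcal Z(\mathcal C)$.*
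2. *$\mathcal S(\mathcal K,\mathcal K,c)$ is Tannakian if and only if $(\mathcal K,c)$ is.*
3. *Send a normal Tannakian subcategory $(\mathcal K,c)\simeq\mathrm{Rep}(N)$ to the category of $\mathcal O(N)$-modules in $\mathcal C$. This is a bijection onto the equivalence classes of indecomposable exact $\mathcal C$-module categories whose dual has the form $\mathrm{Coh}(G,\omega)$.*

Theorems D and E turn normality into explicit equations, for twisted doubles of finite group schemes and for doubles of arbitrary finite-dimensional Hopf algebras. Section 9 gives further applications.

The form of the answer is modelled on [NNW]. Dimension counts in relative centers appear in [DMNO] and [Sh]. Proposition 3.2 adapts the dimension criterion for exact sequences of tensor categories from [BN].

## 2. Preliminaries

A tensor functor is *surjective* if every object of the target is a subquotient of a value of the functor. Theorems A and B use the following known facts about finite tensor categories.

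**(P1)** Projective objects are injective. If $\mathcal A\subset\mathcal B$ is a tensor subcategory, then $|\mathcal A|\le|\mathcal B|$, with equality only if $\mathcal A=\mathcal B$ [EGNO, 6.1.3, 6.3.3].

**(P2)** Let $\Phi:\mathcal A\to\mathcal B$ be a surjective tensor functor with left adjoint $L$. Then $|L(X)|=|X||\mathcal A|/|\mathcal B|$. This is [EGNO, 6.2.4], since the two adjoints differ by duality. The unit $X\to\Phi L(X)$ is a monomorphism: $X$ embeds in a projective object, which by (P1) is a summand of some $\Phi(Z)$.

**(P3)** For a tensor subcategory $\mathcal H\subset\mathcal C$, let $\mathcal Z_{\mathcal H}(\mathcal C)$ be the category of objects of $\mathcal C$ with a half-braiding against $\mathcal H$. It is a finite tensor category of dimension $|\mathcal H||\mathcal C|$, and restriction $\mathcal Z(\mathcal C)\to\mathcal Z_{\mathcal H}(\mathcal C)$ is surjective. Indeed, $\mathcal Z_{\mathcal H}(\mathcal C)$ is dual to $\mathcal H\boxtimes\mathcal C^{\rm rev}$ with respect to the indecomposable exact module category $\mathcal C$. Duality preserves dimension and turns inclusions into surjections [EGNO, §§7.16–7.17]. See also [Sh, §4].

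**(P4)** For a tensor subcategory $\mathcal S\subset\mathcal Z(\mathcal C)$ we have $|\mathcal S||\mathcal S'|=|\mathcal C|^2$. This follows from [Sh, Theorem 4.9] and the non-degeneracy of the center. Hence $\mathcal S''=\mathcal S$ and $(\mathcal S_1\cap\mathcal S_2)'=\mathcal S_1'\vee\mathcal S_2'$.

**(P5)** The right adjoint of $\mathcal Z(\mathcal C)\to\mathcal C$ is $R(W)=\int_YY\otimes W\otimes Y^*$; see [BV] for the dual form. Explicitly, let $\varepsilon:R(W)\to W$ be the counit. Every natural family $f_Y:V\otimes Y\to Y\otimes W$ equals $(1\otimes\varepsilon)\sigma^{R(W)}_Y(a\otimes1)$ for a unique morphism $a:V\to R(W)$ in $\mathcal C$.

We also use two consequences of rigidity.

**(R1)** For a half-braiding $\sigma$, the maps $\sigma_{Y^*}^{-1}$ and $\sigma_{{}^*Y}$ are mates of $\sigma_Y$ and $\sigma_Y^{-1}$ respectively.

**(R2)** Given $a:T\to Y\otimes W$, there is a smallest $V\subset W$ such that $a$ factors through $Y\otimes V$. It is the image of the mate $Y^*\otimes T\to W$. Any morphism $b$ with source $V\otimes U$ is then determined by $(1_Y\otimes b)(a\otimes1_U)$.

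**Lemma 2.1.** *Let $(V_i)$ be a family of objects of a finite tensor category $\mathcal A$ such that every object is a subquotient of a finite direct sum of them. Let $\Phi,\Psi:\mathcal A\to\mathcal C$ be exact linear functors. Let $a_i:\Phi(V_i)\to\Psi(V_i)$ be morphisms compatible with all morphisms $V_i\to V_j$. Then the $a_i$ extend uniquely to a natural transformation. It is invertible if all the $a_i$ are.*

*Proof.* Uniqueness follows from exactness. The $a_i$ extend to summands of finite direct sums of the $V_i$, and by (P1) these include all projectives. A natural transformation on projectives extends to $\mathcal A$ by right exactness. The extension equals $a_i$ at $V_i$, because $V_i$ is a quotient of a projective. Inverses extend in the same way. ∎

## 3. Normality

Fix a commuting triple $t=(\mathcal K,\mathcal H,\beta)$. The functor $X\mapsto(X,\beta_{X,-})$ is a tensor functor $\mathcal K\to\mathcal Z_{\mathcal H}(\mathcal C)$. By naturality of $\beta$ in $X$, it identifies $\mathcal K$ with a tensor subcategory $\widetilde{\mathcal K}$. The category $\mathcal S(t)$ is the preimage of $\widetilde{\mathcal K}$ under restriction, so it is a tensor subcategory of $\mathcal Z(\mathcal C)$.

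Let $L:\mathcal Z_{\mathcal H}(\mathcal C)\to\mathcal Z(\mathcal C)$ be left adjoint to restriction. For $Z\in\mathcal Z(\mathcal C)$, let $Z_t$ be the largest subobject of $Z$ in $\mathcal Z_{\mathcal H}(\mathcal C)$ that lies in $\widetilde{\mathcal K}$.

**Lemma 3.1.** *An object $Y$ normalizes $t$ if and only if $\sigma^Z_Y(Z_t\otimes Y)\subset Y\otimes Z_t$ for every $Z\in\mathcal Z(\mathcal C)$.*

*Proof.* Suppose $Y$ normalizes $t$, and let $i:Z_t\to Z$ be the inclusion. The family $f=\sigma^Z(i\otimes1)$ is a conjugator, and
$$f_{Y\otimes U}=(1\otimes\sigma^Z_U)(f_Y\otimes1).$$
Let $j:V\to Z$ be the smallest subobject such that $f_Y$ factors through $Y\otimes V$. By (N1), $V\in\mathcal K$. Comparing the displayed formula with (N2) and using (R2), we get
$$\sigma^Z_U(j\otimes1)=(1\otimes j)\beta_{V,U}\qquad(U\in\mathcal H).$$
Thus $V\subset Z_t$.

Conversely, assume the inclusion for all $Z$, and let $f$ be a conjugator from $X$ to $W$. Put $Z=R(W)$ and $\pi_T=(1\otimes\varepsilon)\sigma^Z_T$. By (P5), $f_T=\pi_T(a\otimes1)$ for some $a:X\to Z$. Equation (1) says that for all $T\in\mathcal C$ and $U\in\mathcal H$,
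$$(1_U\otimes\pi_T)\big(\sigma^Z_U(a\otimes1)\otimes1_T\big)=(1_U\otimes\pi_T)\big((1\otimes a)\beta_{X,U}\otimes1_T\big).$$
Apply the uniqueness in (P5) to the mates $U^*\otimes X\otimes U\to Z$. It gives $\sigma^Z_U(a\otimes1)=(1\otimes a)\beta_{X,U}$. So $a$ is a morphism in $\mathcal Z_{\mathcal H}(\mathcal C)$, and it lands in $Z_t$.

By assumption, $g=\sigma_Y^Z(a\otimes1)$ lands in $Y\otimes Z_t$. Since $\varepsilon(Z_t)\subset W_{\mathcal K}$, condition (N1) holds. Moreover,
$$f_{Y\otimes U}=(1\otimes1\otimes\varepsilon)(1\otimes\beta_{Z_t,U})(g\otimes1).$$
Naturality of $\beta$ with respect to $\varepsilon:Z_t\to W_{\mathcal K}$ now gives (N2). ∎

**Proof of Theorem B(1).** The condition in Lemma 3.1 passes to direct sums, subquotients and tensor products. Since $|Z_t\otimes Y|=|Y\otimes Z_t|$, the map $\sigma_Y$ preserves $Z_t$ if and only if $\sigma_Y^{-1}$ does. So by (R1) the condition also passes to duals. It holds for $Y\in\mathcal H$ by the definition of $Z_t$.

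Let $Y\in\mathcal K$ and let $f$ be a conjugator. The image of the mate $Y^*\otimes X\otimes Y\to W$ lies in $\mathcal K$, which gives (N1). Next use, in turn, naturality of $f$, equation (1) with the second hexagon, naturality of $\beta$, and the second hexagon:
$$\begin{aligned}(\beta_{Y,U}\otimes1)f_{Y\otimes U}&=f_{U\otimes Y}(1\otimes\beta_{Y,U})\\&=(1\otimes f_Y)\beta_{X\otimes Y,U}\\&=\beta_{Y\otimes W_{\mathcal K},U}(f_Y\otimes1)\\&=(\beta_{Y,U}\otimes1)(1\otimes\beta_{W_{\mathcal K},U})(f_Y\otimes1).\end{aligned}$$
Cancelling $\beta_{Y,U}\otimes1$ gives (N2). ∎

**Proposition 3.2.** *Every commuting triple satisfies*
$$|\mathcal S(t)|\le|\mathcal K||\mathcal C|/|\mathcal H|.\tag{2}$$
*The following are equivalent:*

- *(i) $t$ is normal;*
- *(ii) $Z_t$ is a subobject of $Z$ in $\mathcal Z(\mathcal C)$, for every $Z$;*
- *(iii) $L(\widetilde{\mathcal K})\subset\mathcal S(t)$;*
- *(iv) equality holds in (2).*

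*When they hold, the image of $\mathcal S(t)$ is $\mathcal K$.*

*Proof.* Lemma 3.1 gives (i)⇔(ii).

Assume (ii), and let $Z=L(X)$ with $X\in\widetilde{\mathcal K}$. The unit $X\to Z$ lands in $Z_t$. By adjunction, $1_Z$ factors through the inclusion $Z_t\to Z$. So $Z_t=Z$, which is (iii).

Assume (iii). The inclusion $Z_t\to Z$ induces a morphism $L(Z_t)\to Z$ in $\mathcal Z(\mathcal C)$. Its image contains $Z_t$ and lies in $\mathcal S(t)$, so it equals $Z_t$. This is (ii).

Let $\mathcal K_0\subset\mathcal K$ be the image of $\mathcal S(t)$. Restriction $\mathcal S(t)\to\widetilde{\mathcal K}_0$ is surjective. Its left adjoint $L_0$ sends $X$ to the largest quotient of $L(X)$ lying in $\mathcal S(t)$. By (P2) and (P3),
$$|X|\frac{|\mathcal S(t)|}{|\mathcal K_0|}=|L_0(X)|\le|L(X)|=|X|\frac{|\mathcal C|}{|\mathcal H|}\qquad(X\in\widetilde{\mathcal K}_0).$$
This proves (2). Equality holds in (2) exactly when $\mathcal K_0=\mathcal K$ and $L_0(X)=L(X)$ for all $X\in\widetilde{\mathcal K}$. These conditions imply (iii). Conversely (iii) implies both, because $X$ embeds in $L(X)$. ∎

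## 4. The classification

We prove Theorem A except for part 4.

**The triple of a subcategory.** Let $\mathcal S\subset\mathcal Z(\mathcal C)$ be a tensor subcategory with image $\mathcal K_{\mathcal S}$. Let $\mathcal H_{\mathcal S}$ consist of the objects $U\in\mathcal C$ such that
$$\sigma^{Z_2}_U(\varphi\otimes1)=(1\otimes\varphi)\sigma_U^{Z_1}$$
for all $Z_1,Z_2\in\mathcal S$ and all morphisms $\varphi:Z_1\to Z_2$ *in $\mathcal C$*. This class contains $\mathbf 1$ and is closed under sums, subquotients and tensor products. By (R1) it is closed under duals, so it is a tensor subcategory.

For $U\in\mathcal H_{\mathcal S}$, Lemma 2.1 extends the maps $\sigma_U^Z$ to a natural isomorphism $\beta^{\mathcal S}_{-,U}$ on $\mathcal K_{\mathcal S}$. Naturality in $U$ and both hexagons hold on objects of $\mathcal S$. They therefore hold on $\mathcal K_{\mathcal S}$, by the uniqueness in Lemma 2.1 applied in each variable. We obtain a commuting triple
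$$t_{\mathcal S}=(\mathcal K_{\mathcal S},\mathcal H_{\mathcal S},\beta^{\mathcal S})\quad\text{with}\quad\mathcal S\subset\mathcal S(t_{\mathcal S}).$$

**Surjectivity.** Let $\mathcal H_0$ be the image of $\mathcal S'$. For $W\in\mathcal S'$ and $Z\in\mathcal S$ we have $\sigma_W^Z=(\sigma_Z^W)^{-1}$. The right side is natural in $Z$ for all morphisms of $\mathcal C$. Hence $\mathcal H_0\subset\mathcal H_{\mathcal S}$, and
$$\beta^{\mathcal S}_{X,W}=(\sigma^W_X)^{-1}\qquad(X\in\mathcal K_{\mathcal S}).$$
Thus $\mathcal S'\subset\mathcal S(t_0^\top)$, where $t_0$ is the restriction of $t_{\mathcal S}$ to $\mathcal K_{\mathcal S}\times\mathcal H_0$. By (P4) and (2),
$$|\mathcal C|^2=|\mathcal S||\mathcal S'|\le|\mathcal S(t_{\mathcal S})|\,|\mathcal S(t_0^\top)|\le\frac{|\mathcal K_{\mathcal S}||\mathcal C|}{|\mathcal H_{\mathcal S}|}\cdot\frac{|\mathcal H_0||\mathcal C|}{|\mathcal K_{\mathcal S}|}\le|\mathcal C|^2.$$
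All these inequalities are therefore equalities. By (P1),
$$\mathcal H_0=\mathcal H_{\mathcal S},\qquad\mathcal S=\mathcal S(t_{\mathcal S}),\qquad\mathcal S'=\mathcal S(t_{\mathcal S}^\top).$$
By Proposition 3.2, both $t_{\mathcal S}$ and $t_{\mathcal S}^\top$ are normal.

**Injectivity.** Let $t=(\mathcal K,\mathcal H,\beta)$ be normal and put $\mathcal S=\mathcal S(t)$. Proposition 3.2 gives $\mathcal K_{\mathcal S}=\mathcal K$. Naturality of $\beta$ gives $\mathcal H\subset\mathcal H_{\mathcal S}$. Both $t$ and $t_{\mathcal S}$ attain equality in (2), so $|\mathcal H|=|\mathcal H_{\mathcal S}|$ and hence $\mathcal H=\mathcal H_{\mathcal S}$. Finally, $\beta$ and $\beta^{\mathcal S}$ agree on objects of $\mathcal S$, so they agree on $\mathcal K$. Thus $t=t_{\mathcal S}$.

This proves the bijection and parts 1 and 2.

**Part 3.** The stated conditions imply $\mathcal S(t_1)\subset\mathcal S(t_2)$ by definition. Conversely, assume this inclusion. Taking images gives $\mathcal K_1\subset\mathcal K_2$, and taking images of centralizers gives $\mathcal H_2\subset\mathcal H_1$. For $U\in\mathcal H_2$, the maps $\beta^1_{-,U}$ and $\beta^2_{-,U}$ agree on objects of $\mathcal S(t_1)$, hence on $\mathcal K_1$. ∎

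## 5. Intersections and non-degeneracy

**Proof of Theorem A(4).** Put $\mathcal S_i=\mathcal S(t_i)$ and $\mathcal H=\mathcal H_1\vee\mathcal H_2$. Objects of $\mathcal S_1'$ commute with all objects of $\mathcal C$, and the image of $\mathcal S_1'$ is $\mathcal H_1$. It follows that every object of $\mathcal H$ is a subquotient of a sum of objects
$$W\otimes U,\qquad W\in\mathcal S_1',\ U\in\mathcal H_2.\tag{3}$$

By (P4) and part 2, the triple of $\mathcal S_1\cap\mathcal S_2$ has second entry $\mathcal H$. By part 3, its first entry lies in $\mathcal K_{12}$ and its third entry agrees with each $\beta^i$. This determines the third entry, by (3) and the first hexagon. It remains to show that every $X\in\mathcal K_{12}$ embeds in an object of $\mathcal S_1\cap\mathcal S_2$.

*Step 1: gluing.* For $U_i\in\mathcal H_i$ put
$$\gamma_{U_1,U_2}=(1\otimes\beta^2_{X,U_2})(\beta^1_{X,U_1}\otimes1).$$
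Let $\varphi:U_1\otimes U_2\to V_1\otimes V_2$ be any morphism, with $V_i\in\mathcal H_i$. The image $T$ of its mate $V_1^*\otimes U_1\to V_2\otimes U_2^*$ lies in $\mathcal H_1\cap\mathcal H_2$. Therefore
$$\varphi=(1\otimes b)(a\otimes1)\quad\text{for some }a:U_1\to V_1\otimes T,\ \ b:T\otimes U_2\to V_2.$$
Since $\beta^1_{X,T}=\beta^2_{X,T}$, we have $\gamma_{V_1\otimes T,U_2}=\gamma_{V_1,T\otimes U_2}$. Together with naturality of the $\beta^i$, this shows that $\gamma$ is compatible with $\varphi$. By Lemma 2.1, $\gamma$ extends to a natural isomorphism $X\otimes-\to-\otimes X$ on $\mathcal H$. It restricts to $\beta^i_{X,-}$ on $\mathcal H_i$.

*Step 2: $\gamma$ is a half-braiding.* It suffices to check multiplicativity on two objects $W_0\otimes U$ and $W\otimes U_0$ of the form (3). Use naturality of $\gamma$ with respect to
$$1\otimes\sigma^W_U\otimes1:W_0\otimes W\otimes U\otimes U_0\to W_0\otimes U\otimes W\otimes U_0.$$
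Multiplicativity then reduces to the identity
$$(\sigma^W_U\otimes1)(1\otimes\beta^2_{X,U})(\beta^1_{X,W}\otimes1)=(1\otimes\beta^1_{X,W})(\beta^2_{X,U}\otimes1)(1\otimes\sigma^W_U).$$
Since $W\in\mathcal S(t_1^\top)$, we have $\beta^1_{X,W}=(\sigma^W_X)^{-1}$. The identity therefore says
$$\sigma^W_{U\otimes X}(1\otimes\beta^2_{X,U})=(\beta^2_{X,U}\otimes1)\sigma^W_{X\otimes U},$$
which is naturality of $\sigma^W$.

*Step 3: induction.* We now have $(X,\gamma)\in\mathcal Z_{\mathcal H}(\mathcal C)$. Let $Z\in\mathcal Z(\mathcal C)$ be its image under the left adjoint of restriction. The unit embeds $X$ in $Z$, and it lands in $Z_{t_i}$ for $i=1,2$. By Proposition 3.2(ii), $Z_{t_i}$ is a subobject in $\mathcal Z(\mathcal C)$. Adjunction forces $Z_{t_i}=Z$. Thus $Z\in\mathcal S_1\cap\mathcal S_2$. ∎

**Proof of Theorem B(2).** Apply Theorem A(4) to a normal triple $t$ and its transpose. Then $\mathcal K_{12}$ is the Müger center $\mathcal E$ of $(\mathcal K\cap\mathcal H,\beta)$, and
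$$|\mathcal S(t)\cap\mathcal S(t)'|=|\mathcal E|\cdot\frac{|\mathcal C|}{|\mathcal K\vee\mathcal H|}.$$
This equals $1$ exactly when $\mathcal E=\mathrm{Vec}$ and $\mathcal K\vee\mathcal H=\mathcal C$. By Theorem B(1), every commuting triple with $\mathcal K\vee\mathcal H=\mathcal C$ is normal. ∎

## 6. Lagrangian subcategories

**Proof of Theorem C(1).** By Theorem A, for normal $t$ the category $\mathcal S(t)$ is Lagrangian exactly when $t=t^\top$. This means that $\mathcal K=\mathcal H$ and that $\beta$ is a symmetric braiding. ∎

**Proof of Theorem C(2).** The forgetful functor $\mathcal S(\mathcal K,\mathcal K,c)\to(\mathcal K,c)$ is symmetric and surjective. A symmetric fiber functor on the target gives one on the source. Conversely, the target of a surjective symmetric tensor functor from $\mathrm{Rep}(G)$ is $\mathrm{Rep}(N)$ for a closed subgroup scheme $N\subset G$ [Ge1, Proposition 6.5]. ∎

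**Proof of Theorem C(3).** Let $\mathcal M$ be an indecomposable exact module category with dual $\mathcal D$. We use the following results.

- **(a)** There is a braided equivalence $\mathcal Z(\mathcal C)\simeq\mathcal Z(\mathcal D)$ [Sc]. Let $F_{\mathcal M}:\mathcal Z(\mathcal C)\to\mathcal D$ be the resulting forgetful functor. If $\mathcal M$ is the category $\mathcal C_A$ of right $A$-modules, then $F_{\mathcal M}(Z)$ is the $A$-bimodule $Z\otimes A$, with left action defined through $\sigma^Z_A$.
- **(b)** Let $A_{\mathcal M}$ be the algebra obtained by applying the right adjoint of $F_{\mathcal M}$ to $\mathbf1$. Then $\mathcal D\simeq\mathcal Z(\mathcal C)_{A_{\mathcal M}}$, and $A_{\mathcal M}$ determines $\mathcal M$ up to equivalence [SY, §2 and Theorem A].
- **(c)** If $\mathrm{Rep}(G)\subset\mathcal Z(\mathcal C)$ is Lagrangian, then $\mathcal Z(\mathcal C)_{\mathcal O(G)}\simeq\mathrm{Coh}(G,\omega)$ for some $\omega$ ([DGNO, §4], [Ge2, §3]).
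- **(d)** If $A$ is a simple algebra in $\mathcal C$, then $\mathcal C_A$ is indecomposable and exact [CSZ, Theorem 7.1].

Let $\mathcal L_{\mathcal M}$ consist of the objects that $F_{\mathcal M}$ sends to multiples of $\mathbf1$. It is Tannakian, with fiber functor $F_{\mathcal M}$. It is the subcategory attached to the triple $(\mathrm{Vec},\mathrm{Vec},\mathrm{id})$ in $\mathcal D$. So (2) gives $|\mathcal L_{\mathcal M}|\le|\mathcal D|=|\mathcal C|$. By (P4) and Proposition 3.2, $\mathcal L_{\mathcal M}$ is Lagrangian exactly when this triple is normal in $\mathcal D$.

If $\mathcal D\simeq\mathrm{Coh}(G,\omega)$, then $\mathcal L_{\mathcal M}\simeq\mathrm{Rep}(G)$ has dimension $|\mathcal D|$ and is Lagrangian.

Conversely, suppose $\mathcal L_{\mathcal M}\simeq\mathrm{Rep}(G)$ is Lagrangian. Proposition 3.2(iii) and duality give $A_{\mathcal M}\in\mathcal L_{\mathcal M}$. Hence $A_{\mathcal M}$ is the value at $\mathbf1$ of the right adjoint of the fiber functor, that is, the regular algebra $\mathcal O(G)$. By (b) and (c), $\mathcal D\simeq\mathrm{Coh}(G,\omega)$, and $\mathcal L_{\mathcal M}$ determines $\mathcal M$.

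Thus $\mathcal M\mapsto\mathcal L_{\mathcal M}$ is an injection from the module categories in the statement to the Tannakian Lagrangian subcategories.

Now let $(\mathcal K,c)\simeq\mathrm{Rep}(N)$ be normal, and put $A=\mathcal O(N)$. This algebra is simple in $\mathcal K$, hence in $\mathcal C$, so (d) applies. For $Z\in\mathcal S(\mathcal K,\mathcal K,c)$ we have $\sigma_A^Z=c_{Z,A}$. So the left action on $Z\otimes A$ is obtained from the right action by the symmetry $c$. Every $\mathcal O(N)$-module in $\mathrm{Rep}(N)$ is a multiple of $\mathcal O(N)$. Hence $Z\otimes A$ is a multiple of $A$ as a bimodule.

This shows $\mathcal S(\mathcal K,\mathcal K,c)\subset\mathcal L_{\mathcal C_A}$, and dimensions force equality. The composite $(\mathcal K,c)\mapsto\mathcal C_A\mapsto\mathcal L_{\mathcal C_A}$ is therefore the bijection given by parts 1 and 2. Its second map is injective, so its first map is bijective. ∎

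## 7. Twisted doubles of finite group schemes

Let $G$ be a finite group scheme and $\omega\in\mathcal O(G^3)^\times$ a normalized 3-cocycle, acting as the associator $(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$. Identities in this section are identities of functions on schemes. Put
$$x^g=g^{-1}xg,\qquad\theta_x(g,h)=\frac{\omega(x,g,h)\,\omega(g,h,x^{gh})}{\omega(g,x^g,h)}.$$

**Theorem D.** *Tensor subcategories of $\mathrm{Rep}\,D^\omega(G)=\mathcal Z(\mathrm{Coh}(G,\omega))$ correspond bijectively to triples $(K,H,B)$. Here $K,H$ are commuting normal subgroup schemes, and $B\in\mathcal O(K\times H)^\times$ satisfies*
$$B(x,u)B(x,v)=\theta_x(u,v)B(x,uv),\qquad B(xy,u)=\theta_u(x,y)B(x,u)B(y,u),\tag{4}$$
$$B(x^g,u^g)\,\theta_x(u,g)=B(x,u)\,\theta_x(g,u^g)\qquad(g\in G).\tag{5}$$

*The subcategory is Lagrangian if and only if $K=H$ and $B(x,y)B(y,x)=1$. It is then Tannakian if and only if some $\mu\in\mathcal O(H\times H)^\times$ satisfies*
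$$\omega(x,y,z)=\frac{\mu(y,z)\mu(x,yz)}{\mu(xy,z)\mu(x,y)}\ \text{ on }H^3,\qquad B(x,y)=\frac{\mu(y,x)}{\mu(x,y)}.\tag{6}$$
*In that case it is $\mathrm{Rep}(G')$ for an extension $1\to H^D\to G'\to G/H\to1$, where $H^D$ is the Cartier dual.*

*Proof.* Subcategories closed under sums and subquotients correspond to ideals of $\mathcal O(G)$. Hence tensor subcategories correspond to closed subgroup schemes.

A linear map $X\otimes Y\to Y\otimes W$ natural in $Y$ is the flip composed with an element $f(g)\in\mathrm{Hom}_k(X,W)\otimes\mathcal O(G)$, where functions of $g$ act on $Y$. We let functions of $x$ act on $X$ and functions of $w$ act on $W$. The map is $\mathcal O(G)$-linear exactly when $\phi(gw)f(g)=f(g)\phi(xg)$ for all $\phi\in\mathcal O(G)$. The functions $\phi(gw)$ and the functions of $g$ generate $\mathcal O(G\times G)$, so this is equivalent to
$$\psi(w,g)f(g)=f(g)\psi(x^g,g)\qquad(\psi\in\mathcal O(G\times G)).\tag{7}$$

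In the same way, a natural isomorphism $\beta$ for subgroup schemes $K,H$ is the flip composed with some $B\in\mathcal O(K\times H)^\times$. It is $\mathcal O(G)$-linear exactly when $K$ and $H$ commute. The hexagons are (4).

Now insert the associators and move them to the right using (7). The half-braiding axiom, equation (1), and condition (N2) for all $Y$ become, respectively,
$$\rho(gh)=\rho(h)\rho(g)\,\theta_x(g,h)^{-1},\tag{8}$$
$$f(ug)=f(g)B(x,u)\,\theta_x(u,g)^{-1}\qquad(u\in H),\tag{9}$$
$$f(gv)=B(w,v)f(g)\,\theta_x(g,v)^{-1}\qquad(v\in H).\tag{10}$$

Suppose the triple $t$ is normal. By Theorem A(1), some $(Z,\rho)\in\mathcal S(t)$ is a faithful $\mathcal O(K)$-module. If $\phi$ vanishes on $K$, then (7) gives $\rho(g)\phi(x^g)=0$. As $\rho$ is invertible, $\phi(x^g)$ vanishes on $K\times G$. So $K$ is normal. By Theorem A(2), so is $H$. We have $\rho(u)=B(x,u)$ on $H$. Computing both sides of $\rho(ug)=\rho(gu^g)$ by (8) and (7) gives
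$$\rho(g)B(x,u)\theta_x(u,g)^{-1}=\rho(g)B(x^g,u^g)\theta_x(g,u^g)^{-1}.$$
This proves (5).

Conversely, suppose $K,H$ are normal and (5) holds. Let $f$ be a conjugator. If $\phi$ vanishes on $K$, then $\phi(w)f(g)=f(g)\phi(x^g)=0$, which is (N1). For $v\in H$ put $u=gvg^{-1}$. Then (9), (5) and (7) give
$$f(gv)=f(ug)=f(g)B(x^g,v)\theta_x(g,v)^{-1}=B(w,v)f(g)\theta_x(g,v)^{-1}.$$
This is (10). The bijection and the Lagrangian criterion now follow from Theorems A and C.

The simple objects of $\mathrm{Coh}(H,\omega)$ are invertible, so a fiber functor sends them to lines. An exact functor to $\mathrm{Vec}$ is determined by its dimensions on simple objects. Hence any fiber functor is isomorphic, as a functor, to the forgetful functor. A symmetric tensor structure on the forgetful functor is exactly a $\mu$ satisfying (6). Theorem C(2) now gives the Tannakian criterion.

Such a $\mu$ identifies $(\mathrm{Coh}(H,\omega),B)$ with $\mathrm{Rep}(H^D)$. The surjection $\mathcal S(t)=\mathrm{Rep}(G')\to\mathrm{Rep}(H^D)$ gives a closed embedding $H^D\subset G'$. By (8), the objects of $\mathcal S(t)$ with trivial image form $\mathrm{Rep}(G/H)$. This gives a quotient map $G'\to G/H$ that kills $H^D$. The sequence is exact because $|G'|=|G|=|H^D||G/H|$. ∎

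For finite groups in characteristic $0$, Theorem D recovers the classifications of [NN] and [NNW]. For $\omega=1$ it recovers that of [AG].

**Example 7.1.** For group schemes, (6) cannot be replaced by the condition $B(x,x)=1$ of [NN]. Take characteristic $2$, $\omega=1$, and $G=H=\alpha_2$, so that $\mathcal O(G)=k[x]/(x^2)$. Each $B_\lambda(x,y)=1+\lambda xy$ defines a Lagrangian subcategory and has $B_\lambda(x,x)=1$. A 2-cocycle satisfies $\mu(x,0)=\mu(0,y)=\mu(0,0)$, so it has the form $a+bxy$ and is symmetric. Hence the subcategory is not Tannakian when $\lambda\ne0$. It is the symmetric category studied by Venkatesh [V].

## 8. Drinfeld doubles of Hopf algebras

Let $A$ be a finite-dimensional Hopf algebra with antipode $S$, and let $\mathcal C$ be its category of finite-dimensional right comodules. We use Sweedler notation. The center $\mathcal Z(\mathcal C)$ is the category of Yetter–Drinfeld modules. These are right modules and right comodules such that
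$$(za)_0\otimes(za)_1=z_0a_2\otimes S(a_1)z_1a_3,\tag{11}$$
with half-braiding $z\otimes y\mapsto y_0\otimes zy_1$. They are the modules over the Drinfeld double $D(A)$. So tensor subcategories of $\mathcal Z(\mathcal C)$ correspond to Hopf ideals of $D(A)$.

Consider Hopf subalgebras $K,H\subset A$ and a bilinear form $r:K\otimes H\to k$ satisfying
$$\begin{gathered}r(xy,h)=r(x,h_1)r(y,h_2),\qquad r(x,hh')=r(x_2,h)r(x_1,h'),\\ r(1,h)=\varepsilon(h),\qquad r(x,1)=\varepsilon(x),\qquad r(x_1,h_1)\,x_2h_2=h_1x_1\,r(x_2,h_2).\end{gathered}\tag{12}$$
Make $K$ a right $H$-module by $x\cdot h=x_1r(x_2,h)$. Give $K\otimes_HA$ the coaction
$$\delta(x\otimes a)=(x_1\otimes a_2)\otimes S(a_1)x_2a_3.$$

**Theorem E.** *Hopf ideals of $D(A)$ correspond bijectively to triples $(K,H,r)$ satisfying (12) and*
$$\delta(x\otimes a)\in(K\otimes_HA)\otimes K,\qquad x\otimes ah=(\mathrm{id}\otimes r(-,h))\,\delta(x\otimes a)\tag{13}$$
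*for all $x\in K$, $h\in H$ and $a\in A$. The quotient has dimension $\dim K\dim A/\dim H$. Its modules are the Yetter–Drinfeld modules whose coaction takes values in $K$ and on which $zh=z_0r(z_1,h)$ for $h\in H$.*

*It suffices to check (13) for $a$ in a subcoalgebra $Q$ that generates the algebra $A$ together with $K$ and $H$.*

*Proof.* Tensor subcategories of $\mathcal C$ are the comodule categories of Hopf subalgebras. A natural linear map $\beta$ has the form $x\otimes u\mapsto u_0\otimes x_0\,r(x_1,u_1)$ for a unique $r$. The hexagons, normalization and colinearity translate into (12). A form satisfying (12) is convolution invertible, with inverse $r(S(-),-)$. So commuting triples are exactly the triples satisfying (12).

Objects of $\mathcal Z_{\mathcal H}(\mathcal C)$ are $A$-comodules with a right $H$-action satisfying (11) for $a\in H$. For such an $X$, condition (11) makes the coaction
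$$x\otimes a\mapsto(x_0\otimes a_2)\otimes S(a_1)x_1a_3$$
well defined on $X\otimes_HA$, and the result is a Yetter–Drinfeld module. For a Yetter–Drinfeld module $Z$, an $H$-linear map $X\to Z$ is colinear exactly when its $A$-linear extension is. Thus $L(X)=X\otimes_HA$.

The comodule $K$ is a generator of the category of $K$-comodules, since $K^*$ is a Frobenius algebra. As $L$ is right exact, Proposition 3.2(iii) is equivalent to $K\otimes_HA\in\mathcal S(t)$. This is (13). Theorem A now gives the bijection, the dimension and the description of the modules.

Suppose (13) holds for $a\in Q$. Then the image of $K\otimes Q$ in $L(K)$ is a subcomodule contained in $L(K)_t$. For any $Z$, the object $Z_t$ is a sum of images of morphisms $K\to Z$ in $\mathcal Z_{\mathcal H}(\mathcal C)$. Each extends to a morphism $L(K)\to Z$, which maps $L(K)_t$ into $Z_t$. Hence $Z_tQ\subset Z_t$. By Lemma 3.1 the comodule $Q$ normalizes $t$, and by Theorem B(1) the triple is normal. ∎

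## 9. Two further consequences

**Corollary 9.1.** *Suppose the only tensor subcategories of $\mathcal C$ are $\mathrm{Vec}$ and $\mathcal C$, and that $\mathcal C$ is not of the form $\mathrm{Coh}(G,\omega)$. Then the tensor subcategories of $\mathcal Z(\mathcal C)$ other than $\mathrm{Vec}$ and $\mathcal Z(\mathcal C)$ correspond bijectively to the braidings on $\mathcal C$.*

*Proof.* The triple $(\mathrm{Vec},\mathrm{Vec},\mathrm{id})$ is not normal, by the proof of Theorem C(3) with $\mathcal M=\mathcal C$. All other commuting triples are normal by Theorem B(1). They are $(\mathrm{Vec},\mathcal C,\mathrm{id})$, its transpose, and the triples $(\mathcal C,\mathcal C,c)$ with $c$ a braiding. ∎

**Corollary 9.2.** *Suppose $|\mathcal C|\notin\mathbb Z$, and that in every proper tensor subcategory of $\mathcal C$ all objects have integer dimension. Then for each tensor subcategory $\mathcal S\subset\mathcal Z(\mathcal C)$, the forgetful functor is fully faithful on $\mathcal S$ or on $\mathcal S'$.*

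*Proof.* Let $(\mathcal K,\mathcal H,\beta)$ be the triple of $\mathcal S$. We have $|\mathcal C|=|\mathcal H||L(\mathbf1)|$, and $L(\mathbf1)\in\mathcal K$ by Proposition 3.2. If $\mathcal K$ and $\mathcal H$ were both proper, then $|\mathcal C|$ would be an integer. So $\mathcal H_{\mathcal S}=\mathcal C$ or $\mathcal H_{\mathcal S'}=\mathcal C$. By the definition in Section 4, this is the claim. ∎

**Example 9.3.** Let $\mathcal C$ be any Haagerup–Izumi fusion category for an abelian group $\Gamma$ of odd order $n>1$. Its simple objects are $g$ and $g\rho$ for $g\in\Gamma$, with
$$g\rho=\rho g^{-1},\qquad\rho^2=\mathbf1+\sum_{g\in\Gamma}g\rho.$$
Every proper fusion subcategory is pointed. Since $|\rho|=(n+\sqrt{n^2+4})/2$, the dimension $|\mathcal C|=n(2+n|\rho|)$ is irrational. So, up to transposition, every normal triple has $\mathcal H=\mathcal C$. No simple object other than $\mathbf1$ commutes with all objects, so $\mathcal K=\mathrm{Vec}$. Hence $\mathcal Z(\mathcal C)$ has no fusion subcategories except $\mathrm{Vec}$ and itself. The argument uses only the fusion rules and no modular data.
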